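# The categorical Bloch conductor formula by cut and paste

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toën and Vezzosi proved a categorical form of Bloch's conductor formula for unipotent monodromy. We give a short proof that uses no vanishing cycles. The formula is the trace of a cut-and-paste relation in the Grothendieck group of a convolution algebra. That relation follows from the ordinary Künneth formula on the two fibres.

## 1. Introduction

### The theorem

Let $A$ be an excellent strictly henselian discrete valuation ring, with algebraically closed residue field $k$ and fraction field $K$. These are the standing hypotheses under which [TV] defines the objects below. There is no restriction on the characteristics. Put $S=\operatorname{Spec}A$, $s=\operatorname{Spec}k$, $\eta=\operatorname{Spec}K$ and $I=\operatorname{Gal}(\bar K/K)$. Fix a prime $\ell$ invertible in $A$, and write $\chi$ for the $\mathbb Q_\ell$-Euler characteristic.

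We work with $A$-linear dg-categories up to Morita equivalence. Fibre products and functors are derived. Unless otherwise marked, products of schemes are over $S$ and tensor products of categories are over $A$. We write $\mathrm{Coh}$ for bounded coherent complexes and $\mathrm{Sing}=\mathrm{Coh}/\mathrm{Perf}$. For a bimodule $L$ over an algebra $\mathcal C$, let $HH(\mathcal C;L)=|L\otimes\mathcal C^{\otimes\bullet}|$ be the cyclic bar construction, and put $HH(\mathcal C)=HH(\mathcal C;\mathcal C)$.

Let $X$ be a regular scheme, proper and flat over $S$, with smooth generic fibre. Convolution makes $\mathcal B=\mathrm{Sing}(s\times s)$ a monoidal dg-category and $T=\mathrm{Sing}(X_s)$ a left $\mathcal B$-module. This module has a dual $T^\vee$, as we reprove in §5. Its trace $\operatorname{Tr}(T)\in HH(\mathcal B)$ is the image of $A$ under

$$\mathrm{Perf}(A)\xrightarrow{\ \mathrm{coev}\ }T^\vee\otimes_{\mathcal B}T=HH(\mathcal B;T\otimes T^\vee)\xrightarrow{\ \mathrm{ev}\ }HH(\mathcal B).\tag{1}$$

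By uniqueness of duals, it does not depend on the duality datum.

Let $r$ be the $\ell$-adic realization of dg-categories [BRTV], and put $E(C)=R\Gamma(S,r(C))$. An object $c\in C$ is a functor $\mathrm{Perf}(A)\to C$. Let $\mathrm{ch}(c)\in H^0E(C)$ be the image of $1$ under the induced map. This is the class $Ch_\ell[c]$ of [TV], because $Ch_\ell$ is natural and unital. The categorical Bloch class, and the class attached to $\lambda\in\mathbb Q_\ell$, are

$$[\Delta_X,\Delta_X]^{\mathrm{cat}}_S=\mathrm{ch}(\operatorname{Tr}(T)),\qquad \lambda^\wedge=\lambda\cdot\mathrm{ch}(\mathbf 1),$$

where $\mathbf 1\in HH(\mathcal B)$ is the image of the unit of $\mathcal B$.

**Theorem 1** ([TV, Theorem D = Theorem 5.2.2]). *If $I$ acts unipotently on $H^*(X_{\bar K},\mathbb Q_\ell)$, then*

$$[\Delta_X,\Delta_X]^{\mathrm{cat}}_S=\chi(X_s)^\wedge-\chi(X_{\bar K})^\wedge\qquad\text{in }H^0\big(S,r(HH(\mathcal B))\big).$$

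### Previous work

Bloch [Bl] conjectured the numerical conductor formula and proved it for curves. Kato and Saito [KS] proved it when the reduced special fibre has normal crossings. Saito [Sa] proved it for projective families in equal characteristic.

The proof of Theorem 1 in [TV] has four ingredients:

1. the main theorem of [BRTV], which identifies the $r(\mathcal B)$-module $r(T)$ with inertia-invariant vanishing cohomology;
2. a Künneth theorem for inertia-invariant vanishing cycles, based on duality and on Gabber's Künneth formula for nearby cycles;
3. a Künneth theorem for singularity categories, proved with strict Koszul models and Zariski descent;
4. a trace formula, whose admissibility hypothesis is checked by comparing 1, 2 and 3.

Beraldo and Pippi derived the unipotent Deligne–Milnor formula by these methods [BP1]. They then proved a categorical formula for arbitrary monodromy, assuming only that the singular locus is proper [BP2, Theorem A], and deduced Bloch's numerical conjecture from it [BP3]. Their categorical formula contains Theorem 1. Its proof uses ingredients 1 and 3 together with singularity categories over ramified extensions of $A$. I know of no other proof of Theorem 1.

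### What is new

The contribution of this paper is the proof. Put

$$W=S\sqcup s\sqcup X,$$

so that $s$ is a separate component. The complex $R=E(\mathrm{Coh}(W\times W))$ is an algebra under convolution, and every $S$-scheme $U$ gives an $R$-module $P_U$. Cutting $X$ into its two fibres gives

$$[P_X]=\chi(X_s)\,[P_s]+\chi(X_{\bar K})\,\big([P_S]-[P_s]\big)\qquad\text{in }K_0(R).\tag{2}$$

The Dennis trace then sends $[P_X]$, $[P_s]$ and $[P_S]$ to the Bloch class, $1^\wedge$ and $0$ respectively.

Ingredients 1, 2 and 4 disappear. We use no nearby cycles, vanishing cycles or dualizing complexes, and we never compute the realization of a singularity category, not even $r(\mathcal B)$. The case of ingredient 3 needed to define the Bloch class is proved in §5 by a short adjunction argument. From [TV] we take only definitions. As in [TV], the comparison of the categorical class with Bloch's number is not part of the theorem.

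Convolution algebras are a familiar tool from [CG], and coherent kernels from [BNP]. Morita invariance of $HH(\mathcal B)$ is also used in [BP2], for a different Morita equivalence.

## 2. Standard facts

Schemes are separated and of finite type over $S$. The derived schemes that occur are fibre products of such schemes and their open subschemes, so their structure sheaves are bounded. "Generate" means under shifts, cones and direct summands.

**(F1) Localization** [Ga, §4.1; Kh]. For a closed immersion $Z\to Y$, the category $\mathrm{Coh}_Z(Y)$ of complexes supported on $Z$ is generated by direct images from $Z$, and $\mathrm{Coh}(Y)/\mathrm{Coh}_Z(Y)\simeq\mathrm{Coh}(Y\setminus Z)$.

**(F2) Kernels** [BFN]. The category $\mathrm{QCoh}(U\times V)$ is equivalent to the category of colimit-preserving $A$-linear functors $\mathrm{QCoh}(V)\to\mathrm{QCoh}(U)$. Composition corresponds to convolution,
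$$F*G=p_{13*}(p_{12}^*F\otimes p_{23}^*G).$$
External products of perfect complexes generate $\mathrm{Perf}(U\times V)$.

**(F3) Realization** [BRTV, §3]. Put $\Lambda=\bigoplus_{n\in\mathbb Z}\mathbb Q_\ell(n)[2n]$. The functor $r$ takes values in $\Lambda$-modules in ind-constructible $\ell$-adic complexes on $S$. By construction, $r(C)$ is the $\ell$-adic realization of a Bott-periodic motivic spectrum whose value on a smooth affine $S$-scheme $V$ is the homotopy $K$-theory of $C\otimes\mathrm{Perf}(V)$.

The functor $r$ is lax symmetric monoidal and sends localization sequences to exact triangles. For a scheme $u:U\to S$,
$$r(\mathrm{Perf}(U))\simeq u_*\mathbb Q_\ell\otimes\Lambda,$$
compatibly with pull-backs and products. Here $u$ need not be proper, since over the excellent base $S$ the realization of motives commutes with direct images [CD, §7.2].

**(F4) Künneth formula** [De, 1.11]. For schemes $U,V$ of finite type over a separably closed field in which $\ell\ne0$, the cross product identifies $R\Gamma(U,\mathbb Q_\ell)\otimes R\Gamma(V,\mathbb Q_\ell)$ with the cohomology of their product over that field.

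**(F5) Dennis trace** [Ke]. Let $R$ be a dg-algebra over $\mathbb Q_\ell$, and let $K_0(R)$ be the Grothendieck group of perfect right modules. The rule $P\mapsto[\mathrm{id}_P]$ defines a homomorphism
$$K_0(R)\to HH_0(\mathrm{Perf}(R))=HH_0(R).$$
It sends a direct summand $eR$ of $R$ to the image of the idempotent $e\in H^0(R)$.

We will argue several times *by stratification*. Suppose a property holds for regular affine schemes, and holds for $Y$ whenever it holds for a closed $Z\subset Y$ and for $Y\setminus Z$. (The case $Z=Y_{\mathrm{red}}$ is allowed.) Then it holds for all $Y$. This follows by noetherian induction, since every nonempty reduced $Y$ has a nonempty regular affine open subscheme.

The next two lemmas are well known (compare [Pr, Appendix B]).

**Lemma 2.** *External products of bounded coherent complexes generate*

*(a) $\mathrm{Coh}(Y\times V)$, if $V$ is smooth and affine over $S$;*

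*(b) $\mathrm{Coh}(Y\times_sV)$, if $Y$ and $V$ are derived schemes over $s$.*

*Proof.* By (F1), the assertion for $Y$ follows from the assertions for $Z$ and $Y\setminus Z$. In case (b) the same is true in the variable $V$. By stratification we may assume that $Y$ and $V$ are regular and affine. Their product is then regular and affine; in (b) this uses that $k$ is perfect. So its structure sheaf generates. ∎

**Lemma 3.** *For a closed immersion $Z\to Y$, the map $r(\mathrm{Coh}(Z))\to r(\mathrm{Coh}_Z(Y))$ is an equivalence. Hence there is an exact triangle*
$$r(\mathrm{Coh}(Z))\to r(\mathrm{Coh}(Y))\to r(\mathrm{Coh}(Y\setminus Z)).$$

*Proof.* Let $V$ be smooth and affine over $S$. The functor
$$\mathrm{Coh}_Z(Y)\otimes\mathrm{Perf}(V)\to\mathrm{Coh}_{Z\times V}(Y\times V)$$
is fully faithful by flat base change. It is essentially surjective by (F1) and Lemma 2(a). The same holds with $Z$ in place of $Y$.

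By the construction of $r$, it therefore suffices that $\mathrm{Coh}(Z\times V)\to\mathrm{Coh}_{Z\times V}(Y\times V)$ induce an equivalence on nonconnective $K$-theory for all such $V$. Both categories have bounded t-structures with noetherian hearts, so their $K$-theory is that of the hearts [Ba, AGH]. Quillen's dévissage theorem [Qu, §5] applies to the hearts. The triangle then follows from (F1) and (F3). ∎

## 3. The convolution algebra

The scheme $W=S\sqcup s\sqcup X$ is regular and proper over $S$, with smooth generic fibre.

**Lemma 4.** *Let $U,V$ be schemes. If $F\in\mathrm{Coh}(U\times W)$ and $G\in\mathrm{Coh}(W\times V)$, then $F*G\in\mathrm{Coh}(U\times V)$.*

*Proof.* The complex $p_{12}^*F\otimes p_{23}^*G$ has coherent cohomology. On a product of affine opens it is $F\otimes_BG$, where $\operatorname{Spec}B$ is open in $W$. It is bounded because $B$ has finite global dimension. Finally, $p_{13}$ is proper. ∎

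Thus
$$\mathcal E=\mathrm{Coh}(W\times W)$$
is a full monoidal subcategory of the category of endofunctors of $\mathrm{QCoh}(W)$. Its unit is the structure sheaf of the diagonal, $\Delta_W=\Delta_S\oplus\Delta_s\oplus\Delta_X$.

For every scheme $U$, the category $\mathrm{Coh}(U\times W)$ is a right $\mathcal E$-module, by precomposition of functors. Postcomposition commutes with precomposition, so the following operations are $\mathcal E$-linear:

* direct image along a closed immersion $Z\to U$;
* restriction to an open subscheme of $U$;
* for $x\in\{s,\eta\}$ and $U$ smooth over $x$, the external product over $x$,
$$\mathrm{Perf}(U)\otimes\mathrm{Coh}(x\times W)\to\mathrm{Coh}(U\times W).\tag{3}$$

Since $E$ is lax symmetric monoidal, we obtain a dg-algebra over $\mathbb Q_\ell$ and right modules over it:
$$R=E(\mathcal E),\qquad P_U=E(\mathrm{Coh}(U\times W)).$$
For $Z\subset U$ closed, Lemma 3 gives an exact triangle of $R$-modules
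$$P_Z\to P_U\to P_{U\setminus Z}.\tag{4}$$

We have $R=P_W=P_S\oplus P_s\oplus P_X$. For $U\in\{S,s,X\}$, the projection onto $P_U$ is induced by $\Delta_U*-$, so it sends $1$ to $\mathrm{ch}(\Delta_U)$. Hence
$$P_U=\mathrm{ch}(\Delta_U)\,R\qquad(U=S,\ s,\ X).\tag{5}$$
These three modules are therefore perfect. By (4), $P_\eta$ is also perfect, and
$$[P_\eta]=[P_S]-[P_s].\tag{6}$$

## 4. The cut-and-paste relation

**Proposition 5.** *Let $x\in\{s,\eta\}$ and let $u:U\to x$ be smooth. If $x=\eta$, assume that $I$ acts unipotently on $H^*(U_{\bar x},\mathbb Q_\ell)$. Then $P_U$ is perfect and*
$$[P_U]=\chi(U_{\bar x})\,[P_x]\qquad\text{in }K_0(R).$$

*Proof.* Let $r_x(C)$ be the restriction of $r(C)$ to $x$. The functor $r_x$ is again lax symmetric monoidal. We claim that for every derived scheme $V$ over $x$, the following maps are equivalences:

$$E(\mathrm{Coh}(V))\to R\Gamma\big(x,r_x(\mathrm{Coh}(V))\big),\tag{7}$$

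$$r_x(\mathrm{Perf}(U))\otimes_\Lambda r_x(\mathrm{Coh}(V))\to r_x(\mathrm{Coh}(U\times_xV)).\tag{8}$$

The first is restriction, and the second is induced by the external product over $x$. Both are compatible with the triangles of Lemma 3. By stratification we may therefore assume that $V$ is regular. Then $U\times_xV$ is regular too, so each $\mathrm{Coh}$ equals $\mathrm{Perf}$ and (F3) applies. It shows that $r(\mathrm{Coh}(V))$ is a direct image from $x$, which proves (7). It also identifies the geometric stalk of (8) with the Künneth isomorphism (F4), tensored with $\Lambda$. This proves the claim.

For a constructible $\ell$-adic complex $H$ on $x$, put
$$\Theta(H)=R\Gamma\big(x,\ H\otimes r_x(\mathrm{Coh}(x\times W))\big).$$
The algebra $r_x(\mathcal E)$ acts on the second tensor factor. Through the algebra map $R\to R\Gamma(x,r_x(\mathcal E))$, this makes $\Theta$ an exact functor with values in right $R$-modules. For $V=x\times W$, the map (8) is $r_x(\mathcal E)$-linear, because it is induced by (3). So (7) and (8) give equivalences of $R$-modules
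$$\Theta(\mathbb Q_\ell)\simeq P_x,\qquad\Theta(u_*\mathbb Q_\ell)\simeq P_U.$$

By hypothesis, each $H^i(U_{\bar x},\mathbb Q_\ell)$ has a Galois-stable filtration with trivial one-dimensional quotients. For $x=s$ this is automatic. Hence $u_*\mathbb Q_\ell$ is a finite iterated extension of the complexes $\mathbb Q_\ell[-i]$, each occurring $\dim H^i(U_{\bar x},\mathbb Q_\ell)$ times. Applying $\Theta$ shows that $P_U$ is an iterated extension of the modules $P_x[-i]$, with the same multiplicities. ∎

**Proof of (2).** Stratify $X_s$ by smooth $k$-varieties $U_j$, removing one open stratum at a time. By Poincaré duality, $\chi(U_j)=\chi_c(U_j)$. Since $\chi_c$ is additive and $X_s$ is proper, $\sum_j\chi(U_j)=\chi(X_s)$. Now (4) and Proposition 5 give
$$[P_X]=\sum_j[P_{U_j}]+[P_{X_\eta}]=\chi(X_s)[P_s]+\chi(X_{\bar K})[P_\eta].$$
Substituting (6) gives (2). ∎

## 5. The Bloch class as the trace of the diagonal

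This section uses neither $\ell$-adic cohomology nor the monodromy hypothesis.

**Proposition 6.** *The $\mathcal B$-module $T$ is dualizable. There is a functor $t:HH(\mathcal E)\to HH(\mathcal B)$ that sends the images of $\Delta_X$, $\Delta_s$, $\Delta_S$ to $\operatorname{Tr}(T)$, $\mathbf 1$, $0$ respectively.*

*Proof.* **Step 1: passing to singularity categories.** Let $Q,Q'\in\mathrm{Perf}(W)$ and $F\in\mathcal E$. Then
$$(Q\boxtimes Q')*F=Q\boxtimes(Q'*F),$$
and $Q'*F$ lies in $\mathrm{Coh}(W)=\mathrm{Perf}(W)$ by Lemma 4. The same argument works on the other side. By (F2), $\mathrm{Perf}(W\times W)$ is therefore a two-sided ideal of $\mathcal E$. So the quotient $\bar{\mathcal E}=\mathrm{Sing}(W\times W)$ is monoidal, and so is the quotient functor.

The category $\bar{\mathcal E}$ is a matrix algebra with entries $\mathrm{Sing}(U\times V)$, for $U,V\in\{S,s,X\}$. Its $(s,s)$ entry is $\mathcal B$ and its $(s,X)$ entry is $T$, with the convolution structures that define them in [TV, §4.1]. Consider the row and the column through $s$:
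$$M=\mathrm{Sing}(s\times W),\qquad N=\mathrm{Sing}(W\times s).$$
Convolution gives bimodule functors
$$\mu:N\otimes_{\mathcal B}M\to\bar{\mathcal E},\qquad\nu:M\otimes_{\bar{\mathcal E}}N\to\mathcal B.$$
We first show that $\mu$ is an equivalence.

**Step 2: $\mu$ is fully faithful.** Let $n\in\mathrm{Coh}(W\times s)$, and let $i:W_s\to W$ be the closed immersion. The functor $\mathrm{QCoh}(s)\to\mathrm{QCoh}(W)$ with kernel $n$ sends $k$ to $i_*n$, which is perfect because $W$ is regular. Its right adjoint therefore preserves colimits and is $A$-linear. By (F2) it has a kernel $n^\dagger$ on $s\times W$.

This right adjoint, followed by the forgetful functor to $A$-modules, is $R\mathrm{Hom}(i_*n,-)$. Hence $i_*n^\dagger\simeq(i_*n)^\vee$, and $n^\dagger$ is bounded and coherent. The unit $\Delta_W\to n^\dagger*n$ and the counit $n*n^\dagger\to\Delta_W$ are thus morphisms of $\mathcal E$. It follows that $n$ and $n^\dagger$ act as adjoint functors on every left $\bar{\mathcal E}$-module, compatibly with module functors such as $\mu$.

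On the direct summand $\mathcal B\otimes_{\mathcal B}M$ of $N\otimes_{\mathcal B}M$, the functor $\mu$ is the inclusion $M\subset\bar{\mathcal E}$. For $m\in M$ and $z\in N\otimes_{\mathcal B}M$, both $\Delta_s\otimes m$ and $n^\dagger z$ lie in this summand. So the map induced by $\mu$ on Hom complexes is the composite equivalence
$$\mathrm{Hom}(n\otimes m,z)\simeq\mathrm{Hom}(\Delta_s\otimes m,n^\dagger z)\simeq\mathrm{Hom}(m,n^\dagger*\mu z)\simeq\mathrm{Hom}(n*m,\mu z).$$
The objects $n\otimes m$ generate $N\otimes_{\mathcal B}M$, so $\mu$ is fully faithful.

**Step 3: the image of $\mu$ generates.** For coherent $n$ and $m$, the complex $n*m$ is the direct image of their external product on $W_s\times_sW_s$. By Lemma 2(b) and (F1), these complexes generate the kernel of the localization
$$\mathcal E\to\mathrm{Coh}(W_\eta\times_\eta W_\eta).$$
Since $W_\eta$ is smooth, the target consists of perfect complexes. Each of them is a direct summand of the restriction of a perfect complex on $W\times W$ [TT, 5.2.2]. Hence the $n*m$ and the perfect complexes together generate $\mathcal E$. So the $n*m$ generate $\bar{\mathcal E}$, and $\mu$ is an equivalence.

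**Step 4: the dual of $T$.** Put $T^\vee=\mathrm{Sing}(X\times s)$. The $(X,X)$ entry of $\mu$ is an equivalence
$$T^\vee\otimes_{\mathcal B}T\simeq\mathrm{Sing}(X\times X).$$
Let $\mathrm{coev}$ be the object $\mu^{-1}(\Delta_X)$, and let $\mathrm{ev}:T\otimes T^\vee\to\mathcal B$ be convolution. By associativity of convolution, the two composites in the triangle identities are the module functors $m\mapsto m*\Delta_X$ on $T$ and $n\mapsto\Delta_X*n$ on $T^\vee$. Both are the identity, so this is a duality datum.

**Step 5: the functor $t$.** We use the Dennis–Waldhausen argument for Morita invariance. Realizing the bisimplicial cyclic bar construction
$$(p,q)\longmapsto N\otimes\mathcal B^{\otimes p}\otimes M\otimes\bar{\mathcal E}^{\otimes q}$$
in the two possible orders gives the middle equivalence in
$$t:\ HH(\mathcal E)\to HH(\bar{\mathcal E})\xrightarrow{\mu^{-1}}HH(\bar{\mathcal E};N\otimes_{\mathcal B}M)\simeq HH(\mathcal B;M\otimes_{\bar{\mathcal E}}N)\xrightarrow{\ \nu\ }HH(\mathcal B).$$
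Restricting to $q=0$ shows that the composite of $\mathcal E\to HH(\mathcal E)$ with $t$ is
$$\mathcal E\to\bar{\mathcal E}\xrightarrow{\mu^{-1}}N\otimes_{\mathcal B}M=HH(\mathcal B;M\otimes N)\xrightarrow{\ *\ }HH(\mathcal B).$$
By Step 4 and (1), this sends $\Delta_X$ to $\operatorname{Tr}(T)$. It sends $\Delta_s=\mu(\Delta_s\otimes\Delta_s)$ to $\mathbf 1$. It sends $\Delta_S$ to $0$, because $\Delta_S$ is perfect on $S\times S=S$. ∎

## 6. Proof of Theorem 1

The lax symmetric monoidal structure of $E$ gives maps
$$HH(R)=|R^{\otimes(\bullet+1)}|\to|E(\mathcal E^{\otimes(\bullet+1)})|\to E(HH(\mathcal E)),$$
where the tensor powers of $R$ are over $\mathbb Q_\ell$. On $0$-simplices, the composite is $E$ applied to $\mathcal E\to HH(\mathcal E)$. Combining it with the Dennis trace and with $t$, we obtain a homomorphism
$$\tau:K_0(R)\to HH_0(R)\to H^0E(HH(\mathcal E))\xrightarrow{\ t\ }H^0E(HH(\mathcal B)).$$

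By (5) and (F5), $\tau[P_U]=\mathrm{ch}(t(\Delta_U))$ for $U=X,s,S$. Proposition 6 then gives
$$\tau[P_X]=[\Delta_X,\Delta_X]^{\mathrm{cat}}_S,\qquad\tau[P_s]=1^\wedge,\qquad\tau[P_S]=0.$$
Applying $\tau$ to (2) yields
$$[\Delta_X,\Delta_X]^{\mathrm{cat}}_S=\chi(X_s)^\wedge-\chi(X_{\bar K})^\wedge.\qquad∎$$
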